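\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\def\NN{{\mathbb N}}

\begin{document}
\sloppy

\title[Faith's conjecture and inner derivations]{On Faith's conjecture and inner derivations of division rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Faith conjectured that a one-sided self-injective semiprimary ring $R$ is quasi-Frobenius. We prove this unless one of the division rings $E$ occurring in $R/J(R)$ has two restrictive properties: its dimension over its center is uncountable and equal to $|E|$, and the equation $ax-xb=c$ is solvable in $E$ for every $c$ whenever $a$ or $b$ is transcendental over the center. No assumption is made on the size of $R$. In particular, the conjecture holds when $R/J(R)$ satisfies a polynomial identity, and when its division rings are free fields, Weyl fields or Malcev--Neumann series fields.
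\end{abstract}

\maketitle

\section{Introduction}

A ring is quasi-Frobenius (QF) when it is artinian and injective as a module over itself; either condition may be imposed on either side. By results of Osofsky \cite{O} and Kato \cite{Ka}, ``artinian'' can be weakened to ``perfect'' if the ring is self-injective on both sides. Whether one side is enough is not known even for semiprimary rings, that is, rings $R$ with nilpotent Jacobson radical $J$ and semisimple quotient $R/J$. This is Faith's Conjecture:

\smallskip
(FC) A semiprimary ring which is self-injective on one side is QF.
\smallskip

\noindent Its history is told in \cite{FH} and \cite{NY}, and a recent discussion can be found in \cite{PD}.

Apart from results which add a chain or annihilator condition, the positive answers known to us restrict the size of $R$ or of $R/J$. Lawrence \cite{La} treated countable rings, and Koike \cite{Ko} the cases where $R/J$ is countable or $|R/J|<|R|$. Haim, Iovanov and Torrecillas \cite{HIT} proved (FC) for profinite algebras. Iovanov \cite{I} then proved it when the simple modules are countably generated over a central subring of $R$, and for algebras over a field $k$ with $\dim_k R/J<|k|$.

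In the other direction, Ara, Nicholson and Yousif \cite{ANY} showed that a suitable infinite dimensional bimodule over a division ring would give a local counterexample with $J^3=0$. It is therefore natural to ask which division rings can occur in a counterexample. If $R/J\cong\prod_i M_{n_i}(D_i)$, we call the $D_i$ the \emph{residue division rings} of $R$. The results above do not exclude even a large commutative field, since it need not act centrally on $J/J^2$.

We prove that every counterexample to (FC) has a residue division ring $E$ with the following two properties (Theorem \ref{main}). First, the dimension of $E$ over its own center is uncountable and equal to $|E|$. Second, the map $x\mapsto ax-xb$ from $E$ to $E$ is onto whenever $a$ or $b$ is transcendental over the center.

The first property gives (FC) for all PI rings, and contains the cases of (FC) proved in \cite{HIT} and \cite{I}. The second is a restriction of a different kind, in which size plays no role: every transcendental element must induce a surjective inner derivation. Such behavior is rare. The existence of a division ring additively generated by commutators was a question of Kaplansky, answered by Harris \cite{Ha}, and a division ring with a surjective inner derivation was constructed by Lazerson \cite{Lz}. We deduce (FC) when the residue division rings are free fields, Weyl fields or Malcev--Neumann series fields, of any cardinality. The conjecture is not settled in full, because division rings with both properties do exist.

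The proof starts from the cardinality count of \cite{Ko} and \cite{I}, which we turn into a sequence of simple bimodules, each dual to the preceding one. From this sequence we extract a bimodule which is a direct product on the left and an infinite direct sum on the right. We compare the two structures by an argument modeled on Chase's lemma \cite{Ch} and on the theory of slender groups \cite[\S 94]{Fu}.

\section{Preliminaries}\label{pre}

Throughout, $D$ and $E$ are division rings and $Z(E)$ is the center of $E$. Polynomial variables are central. Thus $D[t]$ is a left and right principal ideal domain, and its division ring of fractions $D(t)$ is an injective $D[t]$-module on either side.

If $X$ is a $D$-$E$-bimodule, $\dim X$ always means its \emph{right} dimension. Its dual $X^*=\Hom(X_E,E_E)$ is an $E$-$D$-bimodule by $(efd)(x)=ef(dx)$. For a right subspace $Y\subseteq X$ we write $Y^\perp$ for its annihilator in $X^*$. A sequence $(f_n)$ in $X^*$ is \emph{null} if, for each $x\in X$, we have $f_n(x)=0$ for almost all $n$; the sum $\sum_nf_n\in X^*$ is then defined. A sequence of distinct coordinate functionals of a basis is null.

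We use three standard facts.
\begin{itemize}
\item[(F1)] (Erd\H{o}s--Kaplansky, \cite[Chapter IX]{J}.) The space $D^{\NN}$ has dimension $|D|^{\aleph_0}$ on either side.
\item[(F2)] If $Y$ is an $E$-$D$-bimodule of finite dimension, then $(Y\otimes_DX)^*\cong X^*\otimes_DY^*$, where $(f\otimes g)(y\otimes x)=f(g(y)x)$.
\item[(F3)] (Artin--Whaples, \cite{AW}.) If $b_0,\dots,b_r\in E$ are linearly independent over $Z(E)$, there are finitely many $e_l,e_l'\in E$ such that $\sum_le_lb_je_l'$ is $0$ for $j<r$ and $1$ for $j=r$.
\end{itemize}

\subsection*{Small bimodules}
Whenever the word \emph{small} is used, $D$ and $E$ are assumed to have the same uncountable cardinality $\lambda$. A cardinal is small if it is less than $\lambda$, and a bimodule is small if its dimension is.

\begin{lemma}\label{acc}
Let $X$ be a $D$-$E$-bimodule. If $X^*$ is small, then $X$ has ACC on subbimodules. If $X^{**}$ is small, then $X$ has DCC on subbimodules.
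\end{lemma}
\begin{proof}
Let $Y_1\subsetneq Y_2\subsetneq\cdots$ be subbimodules. Restriction maps $X^*$ onto $(\bigcup Y_n)^*=\varprojlim Y_n^*$. Each map $Y_{n+1}^*\to Y_n^*$ is a split surjection of right $D$-spaces with nonzero kernel. So the limit is an infinite product of nonzero right $D$-spaces, and $X^*$ is not small by (F1). The second assertion follows from the first, since $Y\mapsto Y^\perp$ reverses strict inclusions.
\end{proof}

\begin{lemma}\label{commute}
Let $X$ be an $E$-$D$-bimodule such that $X$ and $X^*$ are small. Let $C\subseteq E$ be a division subring such that $\dim E_C$ is small, and let $C'$ be its centralizer in $E$. Then $C'x$ spans a finite dimensional right $D$-space for every $x\in X$.
\end{lemma}
\begin{proof}
Otherwise there are $c_n\in C'$, $n\in\NN$, such that the $c_nx$ are linearly independent. Then $f\mapsto(f(c_nx))_n$ is an additive surjection $X^*\to D^{\NN}$. Let $(g_i)$ be a right $C$-basis of $X^*$ and $(x_j)$ a right $D$-basis of $X$. Both have small cardinality. If $\gamma\in C$ and $\gamma x=\sum_jx_jd_j$, then
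$$(g_i\gamma)(c_nx)=g_i(c_n\gamma x)=\sum_jg_i(c_nx_j)d_j .$$
Hence the sequences $(g_i(c_nx_j))_n$ span $D^{\NN}$ on the right, contradicting (F1).
\end{proof}

\section{(FC) for PI rings}

We first pass from rings to bimodules. The duality and the cardinality count in the next proof are those used in \cite{Ko} and \cite{I}.

\begin{proposition}\label{reduction}
Let $R$ be a right self-injective semiprimary ring which is not QF. Then there are residue division rings $D,E$ of $R$, of the same uncountable cardinality, and an $E$-$D$-bimodule $X_0$ such that, with $X_{n+1}=X_n^*$, all the $X_n$ are small simple bimodules and $X_1$ is infinite dimensional.
\end{proposition}
\begin{proof}
Passing to a direct factor and then to a Morita equivalent ring, we may assume that $R$ is indecomposable and basic. Write $R/J=\prod D_i$, with corresponding primitive idempotents $e_i\in R$, and let $S$ be the right socle of $R$.

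The $e_iR$ are pairwise nonisomorphic indecomposable injectives with essential socles, so the $e_iS$ are pairwise nonisomorphic simple modules. Thus every simple right module embeds in $R$, and $R_R$ is a cogenerator. There is a permutation $\nu$ with $Se_j=e_{\nu(j)}S$, and this is a one dimensional right $D_j$-space. An element of $e_jJe_i$ defines a map $e_iR\to e_jR$ which is not onto, hence not injective. It therefore kills $e_iS$, and so $JS=0$. By injectivity of $R$, left multiplication gives an isomorphism $D_{\nu(j)}\cong\End_{D_j}(Se_j)\cong D_j$.

Call a nonzero quotient $X=I/I'$ of ideals a \emph{section of type $(i,j)$} if $JX=XJ=0$ and $X=e_iXe_j$. It is a $D_i$-$D_j$-bimodule. Writing $\ell$ for the left annihilator, injectivity gives
$$\ell(I')/\ell(I)\cong\Hom_R(X,R)=\Hom_{D_j}(X,Se_j).$$
So, after identifying $D_{\nu(j)}$ with $D_j$, the dual $X^*$ is a section of type $(\nu(j),i)$.

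Let $\kappa$ be the sum of the lengths of the semisimple right modules $J^n/J^{n+1}$. It is an infinite cardinal, since $R$ is not right artinian. Every section has dimension at most $\kappa$, and some $e_i(J^n/J^{n+1})e_j$ has dimension $\kappa$. For a section $X$ of type $(i,j)$ we have
$$|D_i|\le|X|\le\max(\kappa,|D_j|),\qquad |D_j|\le|X^*|\le\max(\kappa,|D_i|).$$
Such a section exists whenever $e_iRe_j\neq0$. As $R$ is indecomposable, $\lambda=\max(\kappa,|D_i|)$ does not depend on $i$. Taking $\dim X=\kappa$ gives $\lambda\ge|X^*|\ge2^\kappa$. Hence $|D_i|=\lambda>\kappa$ for all $i$, and all sections are small.

By Lemma \ref{acc}, every section has ACC on subbimodules, so $R$ has ACC on ideals. Since $R_R$ is a cogenerator, $\ell$ reverses strict inclusions of ideals, so $R$ also has DCC on ideals. Thus $R$ has a composition series as a bimodule. Applying $\ell$ to any such series gives a strict chain of the same length, which is again a composition series. Therefore duals of simple sections are simple, and by the Jordan--H\"older theorem every simple section is isomorphic to the dual of a simple section. One of the composition factors is infinite dimensional, and we write it as $X_0^*$.
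\end{proof}

\begin{proposition}\label{center}
Suppose there is an infinite dimensional $E$-$D$-bimodule $U$ such that $U$ and $U^*$ are small. Then $\dim_{Z(E)}E=|E|$.
\end{proposition}
\begin{proof}
Otherwise Lemma \ref{commute} applies with $C=Z(E)$ and $C'=E$. It shows that $U$ is a sum of finite dimensional subbimodules. By Lemma \ref{acc}, $U$ is then finite dimensional.
\end{proof}

\begin{theorem}[(FC) for PI Rings]\label{PI}
Let $R$ be a left or right self-injective semiprimary ring. If $R/J$ satisfies a polynomial identity, for instance if it is commutative, then $R$ is QF.
\end{theorem}
\begin{proof}
We may assume that $R$ is right self-injective. If it is not QF, apply Proposition \ref{center} to the bimodule $X_1$ of Proposition \ref{reduction}. We obtain a residue division ring of infinite dimension over its center, contrary to Kaplansky's theorem on PI division rings.
\end{proof}

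\section{Infinite sums of functionals}

Let $U$ be a right $D$-space with a fixed infinite basis, and let $K$ be a countable subring of $\End(U_D)$. It acts on $U^*$ on the right, by composition. We define an ascending chain of subspaces $U_\xi$ with union $U$.

If the basis is countable, we enumerate it and let $U_\xi$, for $\xi<\omega$, be the span of its first $\xi$ elements. If it is uncountable, we choose distinct coordinate functionals $x_\alpha$, $\alpha<\omega_1$, and put
$$U_\xi=\{u\in U\mid x_\alpha(Ku)=0\text{ for all }\alpha\ge\xi\}\qquad(\xi<\omega_1).$$
In this case the $U_\xi$ are $K$-invariant, and they exhaust $U$ because each $Ku$ is countable.

In both cases we call the left subspaces $U_\xi^\perp$ of $U^*$ the \emph{neighborhoods}. They form a descending chain with the following properties.
\begin{itemize}
\item[(N1)] Every neighborhood contains infinitely many coordinate functionals.
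\item[(N2)] For every neighborhood $O$ and finite set $F\subseteq K$ there is a neighborhood $O'$ with $O'F\subseteq O$.
\end{itemize}

The first half of the next proof is the argument of Chase \cite{Ch}. The use of an ultrafilter in the second half follows \L o\'s's treatment of slender groups \cite[\S 94]{Fu}.

\begin{lemma}\label{chase}
Let $b\in K$, and make $U^*$ a left $D[t]$-module by $tx=xb$. Let $P$ be a subring of $D[t]$ which is a right Ore domain, and let $V$ be a $D[t]$-submodule of $U^*$ containing a neighborhood. Suppose $V=\bigcup_{m\ge1}V_m$, where the $V_m$ are subsets with $0\in V_m$ and $V_m\pm V_m\subseteq V_{m+1}$. Then there are a neighborhood $O\subseteq V$, an integer $m$ and $0\ne p\in P$ such that
$$pO\subseteq qV+V_m\qquad\text{for all }0\neq q\in P.$$
\end{lemma}
\begin{proof}
Fix $\xi_0$ with $U_{\xi_0}^\perp\subseteq V$. Call a subspace $Y\supseteq U_{\xi_0}$ \emph{good} if the conclusion holds with $Y^\perp$ in place of $O$, for some $m$ and $p$. We must show that some $U_\xi$ is good.

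\emph{Claim.} Let $U_{\xi_0}\subseteq Y_1\subseteq Y_2\subseteq\cdots$ be subspaces with union $U$, such that each $bY_n$ lies in some $Y_{n'}$. Then some $Y_n$ is good.

Suppose not. We choose $x_n\in V$ and $0\ne q_n\in P$ recursively, writing $p_0=1$, $p_n=q_1\cdots q_n$ and $s_n=\sum_{j<n}p_{j-1}x_j$. At step $n$, take $m$ with $V_n-s_n\subseteq V_m$, and take $n'$ so large that
$$q_j\cdots q_{n-1}Y_{n'}^\perp\subseteq Y_n^\perp\qquad(1\le j\le n),$$
an empty product being $1$. As $Y_{n'}$ is not good, there are $x_n\in Y_{n'}^\perp$ and $0\ne q\in P$ with $p_{n-1}x_n\notin qV+V_m$. By the Ore condition we can choose $q_n\neq 0$ with $p_n\in qP$. Then
\begin{equation}\label{avoid}
(s_n+p_{n-1}x_n+p_nV)\cap V_n=\emptyset .
\end{equation}
For each $j$ the sequence $(q_j\cdots q_{n-1}x_n)_{n\ge j}$ is null, and its sum $y_j$ lies in $Y_1^\perp\subseteq V$. We have $y_j=x_j+q_jy_{j+1}$, so $y_1=s_n+p_{n-1}x_n+p_ny_{n+1}$ for all $n$. By (\ref{avoid}), $y_1$ lies in no $V_n$. This contradiction proves the claim, and with it the lemma for a countable basis.

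Now let the basis be uncountable. Make $U$ a right $D[t]$-module by $ut=bu$, so that the $U_\xi$ are submodules. Put $U_{<\xi}=\sum_{\eta<\xi}U_\eta$ and let $Q_\xi$ be the injective hull of $U_\xi/U_{<\xi}$. We construct a homomorphism $\iota:U\to\bigoplus_{\xi<\omega_1}Q_\xi$ by recursion. Once $\iota:U_{<\xi}\to\bigoplus_{\eta<\xi}Q_\eta$ is defined, it extends to $U_\xi$, because $D[t]$ is noetherian and so the target is injective. To this extension we add the canonical map $U_\xi\to Q_\xi$. By construction, $U_\xi=\iota^{-1}(\bigoplus_{\eta\le\xi}Q_\eta)$.

For $A\subseteq\omega_1$ let
$$Y_A=\iota^{-1}\Big(\bigoplus_{\eta\in A\cup[0,\xi_0]}Q_\eta\Big),\qquad \mathcal G=\{A\subseteq\omega_1\mid Y_A\text{ is good}\}.$$
The family $\mathcal G$ is closed under supersets. It is closed under finite intersections, since $Y_{A\cap B}^\perp=Y_A^\perp+Y_B^\perp$, both summands are $D[t]$-submodules, and two nonzero elements of $P$ have a nonzero common right multiple. By the claim, $\mathcal G$ contains a term of every increasing sequence of sets with union $\omega_1$.

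If $\mathcal G$ contained no countable set, some ultrafilter would contain $\mathcal G$ and all cocountable sets. It would be nonprincipal and countably complete, and by Ulam's theorem there is no such ultrafilter on $\omega_1$ \cite[Chapter 10]{Je}. Hence $[0,\xi]\in\mathcal G$ for some $\xi_0\le\xi<\omega_1$, that is, $U_\xi$ is good.
\end{proof}

Our first application produces torsion functionals. It requires a distinction between two kinds of division rings.

\begin{definition}
An uncountable division ring $D$ is \emph{thin} if it has a division subring $D_0$ with $|D_0|<|D|$ such that the powers of each element of $D$ are left linearly dependent over $D_0$.
\end{definition}

\begin{proposition}\label{torsion}
Let $V$ be an infinite dimensional $D$-$E$-bimodule such that $V$, $W=V^*$ and $W^*$ are small. Let $a\in E$, make $W$ a right $D[z]$-module by $wz=aw$, and let $T$ be its torsion submodule. Assume that $W$ is finite dimensional, or $E$ is thin, or $D$ is not thin. Then there is a null sequence of nonzero $f_n\in W$ with $Ef_n\subseteq T$.
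\end{proposition}
\begin{proof}
Fix a basis of $V$. It suffices to show that $Ef\subseteq T$ for infinitely many coordinate functionals $f$. If $W$ is finite dimensional, then $T=W$.

\emph{Suppose that $E$ is thin}, with witness $E_0$. Make $E$ a left $E[t]$-module by $ty=ya$. This module is simple, and its endomorphisms are the right multiplications by the centralizer $C$ of $a$. For $0\ne h\in E[t]$, the elements killed by $h$ form the space $\Hom(E[t]/E[t]h,E)$. This is finite dimensional over $C$, as $E[t]/E[t]h$ has finite length. Every $0\ne y\in E$ is killed by some $0\neq h\in E_0[t]$, because the powers of $yay^{-1}$ are left dependent over $E_0$. So $\dim E_C$ is small. Lemma \ref{commute}, applied to $W$, shows that the $a^nw$ are linearly dependent for each $w\in W$. Again $T=W$.

\emph{Suppose that $D$ is not thin}, and that almost every coordinate functional has a left multiple outside $T$. Choose one such multiple for each, and let $\Gamma$ be the set of their images in the torsion-free module $N=W/T$. Let $B$ be a $D$-basis of $N$. The coordinates of the elements of $\Gamma\cup Bz$ generate a division subring $D_0$ with $|D_0|<|D|$. The right $D_0$-span $N_0$ of $B$ is a torsion-free $D_0[z]$-module containing $\Gamma$, and $N=N_0\otimes_{D_0}D$.

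Choose $d\in D$ whose powers are left independent over $D_0$, and make $D$ a left $D_0[t]$-module by $ty=yd$. The element $1$ generates a free submodule, so there is a homomorphism $\mu:D\to D_0(t)$ with $\mu(1)=1$. Let $\pi$ be the composite
$$W\longrightarrow N\xrightarrow{\,1\otimes\mu\,}\widetilde N=N_0\otimes_{D_0}D_0(t).$$
Here $\widetilde N$ is a right $D_0(t)$-space with basis $B$, on which $z$ acts through the first factor. We have $\pi(aw)=\pi(w)z$ and $\pi(wd)=\pi(w)t$. Let $W_m$ be the set of $w$ for which $\pi(w)$ is a combination of at most $2^m$ elements of $B$.

We apply Lemma \ref{chase} to the right $E$-space $V$ and to $W=\bigcup W_m$, with $K$ generated by the action of $d$, so that $tw=wd$. We take $P=k[a][t]$, where $k$ is the prime field. Since $N\ne0$, the element $a$ is transcendental over $k$. We may thus identify $P$ with $k[z,t]$, and then $\pi(gw)=\pi(w)g$ for $g\in P$. Let $O,m,p$ be given by the lemma, and put
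$$M=2^m+1,\qquad r=1+\deg_tp,\qquad g=\sum_{j=0}^{M-1}z^jt^{jr},\qquad q=(z^M-t)^{Mr}.$$
By (N1) and (N2) there is $w\in W$ with $gw\in O$ and $\gamma=\pi(w)\in\Gamma$. Then $pgw\in qW+W_m$. So there is $B'\subseteq B$ with $|B'|<M$ such that
$$\gamma pg\in\widetilde Nq+B'D_0(t).$$

Write $\zeta=z^M$. Let $L$ be the set of elements of $N_0$ which are $D_0[\zeta]$-torsion modulo $B'D_0[\zeta]$. As $D_0[\zeta]$-modules, $L$ has rank less than $M$ and $\overline N=N_0/L$ is torsion-free. The image $h$ of $\gamma pg$ in $\overline N\otimes_{D_0}D_0(t)$ is a polynomial in $t$ of degree less than $Mr$, and it is divisible in this module by $(\zeta-t)^{Mr}$.

This forces $h=0$. Indeed, the substitution $t\mapsto\zeta$ defines a map $\overline N\otimes_{D_0}D_0(t)\to\overline N\otimes_{D_0[\zeta]}D_0(\zeta)$ which kills multiples of $\zeta-t$ and is injective on $\overline N$. By division with remainder, a nonzero polynomial divisible by $\zeta-t$ is therefore $\zeta-t$ times a polynomial of lower degree. Also $\zeta-t$ acts injectively, as one sees by clearing denominators and comparing degrees. Dividing repeatedly gives $h=0$.

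Let $p_0\in k[z]$ be a nonzero coefficient of $p$ as a polynomial in $t$. By the choice of $g$, each $\gamma p_0z^j$ with $0\le j<M$ is a coefficient of $\gamma pg$, and so lies in $L$. These $M$ elements are independent over $D_0[\zeta]$, because $N_0$ is torsion-free over $D_0[z]$. This contradicts the bound on the rank of $L$.
\end{proof}

\section{(FC) and inner derivations}

In Proposition \ref{reduction} the dual of an infinite dimensional term might be finite dimensional. The next lemma removes this difficulty.

\begin{lemma}\label{choice}
Let $R$ be a right self-injective semiprimary ring which is not QF. Then there are residue division rings $D,E$ of $R$, of the same uncountable cardinality, and an $E$-$D$-bimodule $U$ such that:\\
(a) $U$ is infinite dimensional, and $U,U^*,U^{**},U^{***}$ are small;\\
(b) for each $r$ there is a finite set $F_r\subseteq\End(U_D)$ such that, for every $0\ne x\in U^*$, the subbimodule generated by $xF_r$ has dimension at least $r$;\\
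(c) $U^{**}$ is finite dimensional, or $E$ is thin, or $D$ is not thin.
\end{lemma}
\begin{proof}
Take $(X_n)$ as in Proposition \ref{reduction}. Suppose first that two consecutive terms $X_n,X_{n+1}$ are infinite dimensional, and name the rings so that $X_n$ is an $E$-$D$-bimodule. Then $U=X_n$ satisfies (a). It satisfies (b) with $F_r=\{1\}$, since $X_{n+1}$ is simple. If (c) fails, then $X_{n+2}$ is infinite dimensional and $D$ is thin. In that case $U=X_{n+1}$ satisfies all three conditions, with $D$ and $E$ interchanged.

Otherwise $X_0$ and $X_2$ are finite dimensional. Let $U=X_0\otimes_DX_1$. This is a bimodule over $E$ on both sides, so (c) is automatic. By (F2),
$$U^*\cong X_2\otimes_DX_1,\qquad U^{**}\cong X_2\otimes_DX_3,\qquad U^{***}\cong X_4\otimes_DX_3,$$
which gives (a).

For (b), let $u_1,\dots,u_s$ be a right basis of $X_0$, and $v_1,\dots,v_s$ the dual left basis of $X_1$. Choose right independent $y_1,\dots,y_r\in X_1$, and let $F_r$ consist of the maps
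$$\beta_{jn}:u\otimes v\longmapsto u_j\,y_n(u)\otimes v\qquad(j\le s,\ n\le r).$$
Write $0\neq x\in U^*$ as $\sum_iw_i\otimes v_i$ with $w_i\in X_2$, and choose $j$ with $w_j\ne0$. The $r$ elements $x\beta_{jn}=w_j\otimes y_n$ are right independent.
\end{proof}

\begin{theorem}\label{main}
Let $R$ be a left or right self-injective semiprimary ring which is not QF. Then $R$ has a residue division ring $E$ such that:\\
(i) $E$ is uncountable and $\dim_{Z(E)}E=|E|$;\\
(ii) if $a,b\in E$ are not both algebraic over $Z(E)$, then $ax-xb=c$ has a solution $x\in E$ for every $c\in E$.
\end{theorem}
\begin{proof}
Both properties pass to the opposite ring, so we may assume that $R$ is right self-injective. Take $D,E,U$ as in Lemma \ref{choice}. Proposition \ref{center} gives (i).

For (ii), put $H=\{ax-xb\mid x\in E\}$. This is an additive subgroup, and
\begin{equation}\label{cong}
a^jx\equiv xb^j\pmod H\qquad(x\in E,\ j\ge0).
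\end{equation}
If $b$ is a root of $0\ne h\in Z(E)[t]$ and $a$ is transcendental, then $E=h(a)E\subseteq H$. So assume that $b$ is transcendental, and let $a$ be arbitrary.

By (F3), for each $r\geq 0$ there are finitely many $e_{rl},e_{rl}'\in E$ with
\begin{equation}\label{dens}
\sum_le_{rl}\,b^je_{rl}'=\delta_{jr}\qquad(0\le j\le r).
\end{equation}
Let $K\subseteq\End(U_D)$ be the countable ring generated by the sets $F_r$ and by the left multiplications by $b$ and by the $e_{rl}$. Fix a basis of $U$ and consider the resulting neighborhoods $O\subseteq U^*$.

Their right spans $OE$ form a descending chain of subbimodules. By Lemma \ref{acc} this chain has a least member $V$. By (b), (N1) and (N2), $V$ is infinite dimensional. Moreover $V^*$ is a quotient of $U^{**}$ and $V^{**}$ embeds in $U^{***}$. So (a) and (c) allow us to apply Proposition \ref{torsion}. We obtain a null sequence of nonzero $f_n\in V^*$ such that every $f\in Ef_n$ satisfies a relation
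\begin{equation}\label{rel}
\sum_ja^jfd_j=0,\qquad d_j\in D\text{ not all zero}.
\end{equation}

The subspaces $V_m=\bigcap_{n\ge m}\ker f_n$ increase to $V$. Make $V$ a left $D[t]$-module by $tv=vb$, and apply Lemma \ref{chase} with $P=D[t]$. There are $O\subseteq V$, $m$ and $p\neq0$ such that $pO\subseteq qV+V_m$ for all $0\ne q\in D[t]$.

Let $f\in Ef_m$, and put $q=\sum_jd_jt^j$ with the $d_j$ as in (\ref{rel}). For $v\in V$, (\ref{cong}) gives
$$f(qv)=\sum_jf(d_jv)b^j\equiv\sum_ja^jf(d_jv)=0\pmod H.$$
Since $f$ also vanishes on $V_m$, we get $f(pO)\subseteq H$. As $f\in Ef_m$ was arbitrary,
$$E\cdot f_m(pO)\subseteq H.$$

It remains to see that $f_m(pO)\neq0$. Let $p$ have degree $r$ and leading coefficient $d$. By (N2) there is a neighborhood $O'$ with $O'e_{rl}\subseteq O$ for all $l$. For $v\in O'$, (\ref{dens}) gives
$$\sum_l\big(p\,(ve_{rl})\big)e_{rl}'=dv .$$
So the right span of $pO$ contains $dO'=O'$, and therefore contains $V$. As $f_m\ne0$, it does not vanish on $pO$. Hence $H=E$.
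\end{proof}

\begin{corollary}[Faith's Conjecture and Inner Derivations]\label{FC}
Let $R$ be a left or right self-injective semiprimary ring. Then $R$ is QF if each of its residue division rings $E$ satisfies one of the following conditions:\\
(i) $\dim_{Z(E)}E$ is countable, or is less than $|E|$;\\
(ii) some $a\in E$ transcendental over $Z(E)$ induces a nonsurjective inner derivation.\\
If $E$ is not algebraic over its center, then (ii) holds as soon as some element of $E$ is not a commutator, for example if $xy-yx=1$ has no solution in $E$.
\end{corollary}
\begin{proof}
Take $a=b$ in Theorem \ref{main}.
\end{proof}

\section{Some more remarks}

We check the hypothesis of Corollary \ref{FC} for the usual constructions of division rings, for which we refer to \cite{Co}.

\begin{corollary}
A left or right self-injective semiprimary ring is QF if each of its residue division rings $E$ is of one of the following types:\\
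(i) $E$ has finite or countable dimension over its center;\\
(ii) $k[G]\subseteq E\subseteq k((G))$, where $k$ is a field, $G$ is an ordered group and $k((G))$ is the Malcev--Neumann series field;\\
(iii) $E=F(x;\delta)$, where $F$ is a division ring of characteristic zero and the derivation $\delta$ is nonzero on $Z(F)$;\\
(iv) $E=F(x;\sigma)$, where $F$ is a division ring and the automorphism $\sigma$ has an infinite orbit on $Z(F)$.
\end{corollary}
\begin{proof}
Type (i) is covered directly, and so is type (ii) with $G$ abelian. In the other cases we exhibit an element $a$ as in Corollary \ref{FC}(ii).

In (ii), take a noncentral $a\in G$. The least element of the support defines a homomorphism $E^\times\to G$, which sends central elements to central elements. In a nontrivial relation $\sum z_ja^j=0$ over $Z(E)$, two nonzero terms would have the same image, so a positive power of $a$ would be central in $G$. This is impossible, as roots are unique in an ordered group. For any series $y$, the coefficient of $1$ in $ay-ya$ is zero.

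In (iii), take $a\in Z(F)$ with $\delta(a)\ne0$. If $a$ had a minimal polynomial $h$ over $Z(E)$, then $0=[x,h(a)]=h'(a)\delta(a)$, which is false. For any $y\in F((x^{-1};\delta))$, the coefficient of $x^{-1}$ in $ay-ya$ is zero.

In (iv), take $a\in Z(F)$ with infinite orbit. It has infinitely many commuting conjugates in $E$, so it is transcendental over $Z(E)$. For any $y\in F((x;\sigma))$, the constant term of $ay-ya$ is zero.
\end{proof}

By Lewin's theorem \cite{Le}, type (ii) includes the free field on any set of generators. Type (iii) includes the Weyl fields of characteristic zero in any finite or infinite number of variables. Type (iv) includes the division rings of fractions of quantum planes whose parameter is not a root of unity.

The theorem also applies to the bimodule problem which underlies the construction in \cite{ANY}.

\begin{corollary}
If a division ring $E$ has an infinite dimensional bimodule $V$ with $V\cong V^*$, then $E$ has properties (i) and (ii) of Theorem \ref{main}.
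\end{corollary}
\begin{proof}
The isomorphism defines a bimodule map $V\otimes_EV\to E$. Use it as the product of degree one elements in the graded ring $R=E\oplus V\oplus E$. This ring is local, with $J^3=0$ and residue division ring $E$. Sending $r$ to the functional ``$s\mapsto$ the degree two part of $rs$'' is an isomorphism of right $R$-modules $R\cong\Hom(R_E,E_E)$. Hence $R$ is right self-injective. It is not right artinian, so Theorem \ref{main} applies.
\end{proof}

Two kinds of residue division rings are left open by Theorem \ref{main}. Both have uncountable dimension $|E|$ over the center. Those of the first kind are algebraic over the center. Those of the second kind have transcendental elements and solve all the equations in (ii); uncountable existentially closed division rings are examples (see \cite{Co}). We do not know whether (FC) holds over these, and any counterexample must involve one of them.

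\end{document}
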